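\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[Anisotropic compressed sensing without dual certificates]{Infinite dimensional compressed sensing from anisotropic measurements: a short proof without dual certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}


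\begin{abstract}
We give a short and elementary proof of the theorem of Alberti and Santacesaria on $\ell^1$ recovery in a Hilbert space, where sampling and sparsity are described by two arbitrary frames. It uses no dual certificate, no golfing scheme and no vector or matrix concentration inequality. The samples are revealed one at a time, and we follow the minimum of a strongly convex function over the errors that have not yet been ruled out. The only probabilistic tool is Markov's inequality. The resulting theorem is stronger than the original one: the two factors measuring the redundancy of the sparsifying frame disappear, and the dependence on the frame bounds and on the failure probability improves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Compressed sensing (CS) asks how many linear measurements are needed to determine a signal that has few nonzero coefficients in a known system. Since \cite{CRT,Do}, the standard answer has been that a number of random measurements proportional to the sparsity, up to logarithms, is enough, and that the signal can be found by convex optimization. We refer to \cite{FR} for an account of the theory.

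The model case is finite dimensional. We are given a unitary matrix $U\in\CC^{N\times N}$ with entries bounded by $\mu$, and we observe the coordinates of $Ux_0$ indexed by a random set $\Omega$ of size $m$, where $x_0$ is a fixed $s$-sparse vector. With high probability, $x_0$ is the unique solution of
\[
\min_{x\in\CC^N}\|x\|_1\quad\text{subject to } P_\Omega Ux=P_\Omega Ux_0
\]
as soon as
\begin{equation}\label{eq:classical}
m\gtrsim \mu^2Ns\log N .
\end{equation}
Results of this form were obtained in \cite{CRT} for the Fourier matrix, in \cite{CR} for general $U$ and random signs, and in \cite{CP} for arbitrary signs. Independent anisotropic measurements were treated in \cite{KG}.

In infinite dimension, the signal lies in a Hilbert space, it is sampled against a system $\{\psi_l\}_l$, and it is sparse with respect to a second system $\{\varphi_j\}_j$. The theory was developed in \cite{AH,AHPR} for orthonormal bases and in \cite{Po} for Parseval frames. Motivated by inverse problems for partial differential equations, Alberti and Santacesaria \cite[Theorem~1]{AS} then proved the analogue of \eqref{eq:classical} for two arbitrary frames. Their theorem is the subject of this paper.

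Every proof of such a bound that we know of constructs a dual certificate, and the shortest ones do so by the golfing scheme of Gross \cite{Gr}; see \cite{CP,KG} and \cite[Chapter~12]{FR}. In \cite{AS} this requires vector and matrix Bernstein inequalities, six deviation estimates, a recovery criterion with six conditions, and an iteration over batches of samples, some of which are discarded and redrawn. A second route to recovery goes through restricted isometry estimates \cite{RV,KNW,BDJR,AFST,BIK}. These treat all sparse signals at once, but cost at least one more logarithm. The loss is unavoidable in general \cite{BLLMR}, so this route does not give \eqref{eq:classical}.

Here we work directly with the reconstruction error. If recovery fails, a multiple of the error lies in one of $s+1$ fixed convex sets, and is almost invisible to the measurements. To exclude this for one such set, we reveal the samples one by one. At each step we minimize, over the points of the set that are still almost invisible, a strongly convex potential plus the energy of the samples seen so far. The next sample is likely to detect the current minimizer, and strong convexity then forces the minimum to increase. Since the minimum is bounded, no point survives for long. This is Proposition~\ref{prop:convex}, the only probabilistic estimate in the paper.

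The proof is self-contained, and it uses a convex set only through a few inequalities satisfied by its points. We may therefore intersect the set with the range of the analysis operator at no cost. As a consequence, the two redundancy factors in the sample complexity of \cite{AS} are not needed. One of them, the localization factor, is identified in \cite{AFG} as an obstacle to applying the theory to shearlets. The argument also bypasses a step of the original proof that is not valid for all frames (Remark~\ref{rem:gap}).

The ingredients have a history. Proving recovery by showing that the kernel misses a set of descent directions is standard for Gaussian matrices \cite{RV,KR}. Testing each iterate against fresh samples is the principle behind golfing. Our iteration is a form of ``follow the regularized leader'' from online learning \cite{Sh}, with the usual $\ell^p$ regularizer for $p$ close to $1$ \cite{Ge}. The growth of a minimum over shrinking convex sets is used to analyze totally corrective boosting \cite{WLR}, and the passage from a pathwise bound to a probabilistic one is an online-to-batch conversion \cite{CCG}. Within CS, the closest work in spirit is that of Burstein, Iosevich and Krause \cite{BIK}, who prove restricted isometry estimates by using an entropy potential to encode vectors and then counting the encodings. Here convexity makes counting unnecessary. To our knowledge, Proposition~\ref{prop:convex} and its use in place of a dual certificate are new.

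The paper is organized as follows. Section~\ref{sec:ass} recalls the setting of \cite{AS}. In Section~\ref{sec:results} we state the recovery theorem and deduce \cite[Theorem~1]{AS} from it. The proof is given in Section~\ref{sec:proof}.

\section{Main assumptions}\label{sec:ass}

All the notions in this section are taken from \cite{AS}. Let $\cH\neq\{0\}$ be a separable complex Hilbert space, with inner product linear in the first variable. Each of the index sets $L$ and $J$ is either $\NN=\{1,2,\dots\}$ or a finite initial segment of it. We write $e_j$ for the canonical vectors, $P_\Delta$ for the projection onto the coordinates in a set $\Delta$, and $P_n=P_{\{1,\dots,n\}}$. The orthogonal projection onto a closed subspace $\cW\subseteq\cH$ is $P_\cW$, and $P^\perp=I-P$. The range of an operator $T$ is $R(T)$, and logarithms are natural.

\begin{hypothesis}\label{hp}
The families $\{\psi_l\}_{l\in L}$ and $\{\varphi_j\}_{j\in J}$ are frames of $\cH$, with lower and upper bounds $A_U,B_U$ and $A_D,B_D$. In other words, the analysis operators $Ug=(\langle g,\psi_l\rangle)_{l\in L}$ and $Dg=(\langle g,\varphi_j\rangle)_{j\in J}$ satisfy
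\[
A_U\|g\|_\cH^2\le\|Ug\|_2^2\le B_U\|g\|_\cH^2,\qquad
A_D\|g\|_\cH^2\le\|Dg\|_2^2\le B_D\|g\|_\cH^2
\]
for all $g\in\cH$, the four constants being positive.
\end{hypothesis}

Put $\kappa_1=\max(B_U,A_U^{-1})\ge1$ and $\kappa_2=\max(B_D,A_D^{-1})\ge1$. The operators $U^{-1}=(U^*U)^{-1}U^*$ and $D^{-1}=(D^*D)^{-1}D^*$ are left inverses of $U$ and $D$, and their adjoints are denoted by $U^{-*}$ and $D^{-*}$. The frame inequalities give
\begin{equation}\label{eq:norms}
\|U\|,\ \|U^{-1}\|\le\sqrt{\kappa_1},\qquad \|D\|,\ \|D^{-1}\|\le\sqrt{\kappa_2}.
\end{equation}
The canonical dual frames are $\tilde\psi_l=U^{-1}e_l$ and $\tilde\varphi_j=D^{-1}e_j$.

An unknown $g_0\in\cH$ is observed through data $\zeta\in\ell^2(L)$ with $\|P_\Omega Ug_0-\zeta\|_2\le\eps$, where $\Omega\subseteq L$ is finite. It is reconstructed by solving
\begin{equation}\label{eq:l1}
\inf_{g\in\cH,\ Dg\in\ell^1(J)}\|Dg\|_1\quad\text{subject to }\|P_\Omega Ug-\zeta\|_2\le\eps .
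\end{equation}
For $s,M\in J$ with $3\le s\le M$, the compressibility of a sequence $x$ is measured by
\[
\sigma_{s,M}(x)=\min\{\|P_\Delta^\perp x\|_1:\Delta\subseteq\{1,\dots,M\},\ |\Delta|=s\},
\]
its $\ell^1$ distance from the $s$-sparse vectors supported in $\{1,\dots,M\}$.

\begin{definition}
The \emph{mutual coherence} of the two frames is
\[
\mu=\sup_{j\in J,\,l\in L}\max\bigl\{|\langle\varphi_j,\psi_l\rangle|,|\langle\tilde\varphi_j,\psi_l\rangle|,|\langle\varphi_j,\tilde\psi_l\rangle|,|\langle\tilde\varphi_j,\tilde\psi_l\rangle|\bigr\}.
\]
\end{definition}

The samples will be drawn from $\{1,\dots,N\}$. The next condition, which originates in \cite{AH}, says how large $N$ must be. For a finite set $\Delta\subseteq J$, let
\[
\cW_\Delta=\operatorname{span}\{\varphi_j,\tilde\varphi_j:j\in\Delta\}.
\]

\begin{definition}[Balancing property]
An index $N\in L$ has the \emph{balancing property} with respect to $U$, $D$, $M$ and $s$ if, whenever $\Delta\subseteq\{1,\dots,M\}$, $|\Delta|=s$ and $\cW=\cW_\Delta$,
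\begin{align}
\|P_\cW U^*P_N^\perp U^{-*}P_\cW\|_{\cH\to\cH}&\le\frac{1}{8\sqrt{\sqrt{\kappa_2}\log(s\kappa_1^2\kappa_2)}},\label{eq:bp1}\\
\|P_\Delta^\perp D^{-*}P_\cW^\perp U^*P_NU^{-*}P_\cW\|_{\cH\to\ell^\infty}&\le\frac{1}{14\sqrt{s\kappa_2}}.\label{eq:bp2}
\end{align}
\end{definition}

Once $N$ and $M$ are fixed, the following quantity replaces the ambient dimension. For $\alpha\in(0,1]$, we denote by $\tilde M(\alpha)$ the least integer $n\ge M$ for which
\begin{equation}\label{eq:Mtilde}
\sqrt{\kappa_1}\,\|P_NU\tilde\varphi_j\|_2+\kappa_1\|P_{\cW_{\{1,\dots,M\}}}\tilde\varphi_j\|_\cH<\alpha\qquad\text{for all } j\in J,\ j>n.
\end{equation}
Such an integer exists and belongs to $J$: if $J=\NN$, then $\tilde\varphi_j\to0$ weakly and both operators have finite rank. The function $\tilde M$ is nonincreasing.

Finally, the statement in \cite{AS} involves two measures of redundancy, adapted from \cite{KNW} and \cite{Po}. Let $\eta_\Delta$ be the least $\eta\ge1$ such that $\|TT^*x\|_1\le\eta\sqrt{|\Delta|}\,\|T^*x\|_\cH$ for $T\in\{D,D^{-*}\}$ and all $x$ supported in $\Delta$, and let
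\[
B_\Delta=\max\{1,\|D^{-*}P_{\cW_\Delta}^\perp D^*\|_{\ell^\infty\to\ell^\infty}\}.
\]
Their maxima over $\Delta\subseteq\{1,\dots,M\}$ with $3\le|\Delta|\le s$ are called $\eta_{s,M}$ and $B_{s,M}$. They may be infinite, and we shall only use that they are at least $1$.

\section{Main results}\label{sec:results}

\subsection{The recovery guarantee}

We prove the following theorem. No attempt has been made to optimize the numerical constants.

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hp}, let $s,M\in J$ with $3\le s\le M$, let $\omega\ge1$, and suppose that $N\in L$ has the balancing property with respect to $U$, $D$, $M$ and $s$. Let $\Omega$ be a uniformly random $m$-element subset of $\{1,\dots,N\}$, where $1\le m\le N$ and
\begin{equation}\label{eq:m}
m\ge10^4\,\kappa_1\kappa_2\,\mu^2Ns\,\max\{\omega,\log n\},\qquad
n=\tilde M\Bigl(\frac1{400}\sqrt{\frac{m}{\kappa_2sN}}\Bigr).
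\end{equation}
Fix $g_0\in\cH$. With probability greater than $1-e^{-\omega}$, the following holds for all $\eps\ge0$ and all $\zeta\in\ell^2(L)$ with $\|P_\Omega Ug_0-\zeta\|_2\le\eps$: every minimizer $g$ of \eqref{eq:l1} satisfies
\begin{equation}\label{eq:error}
\|g-g_0\|_\cH\le6\sqrt{\kappa_2}\,\sigma_{s,M}(Dg_0)+800\,\kappa_2\sqrt{\kappa_1s\frac Nm}\;\eps .
\end{equation}
\end{theorem}

\begin{remark}
If both frames are finite, we may take $N=|L|$ and $M=|J|$. Then the left-hand sides of \eqref{eq:bp1} and \eqref{eq:bp2} vanish and $n=M$. For two orthonormal bases we recover \eqref{eq:classical}.
\end{remark}

\subsection{The theorem of Alberti and Santacesaria}

The main result of \cite{AS} follows at once.

\begin{cor}[{\cite[Theorem~1]{AS}}]\label{cor:AS}
There are universal constants $C,C',C''>0$ such that Theorem~\ref{thm:main} holds with \eqref{eq:m} replaced by
\[
m\ge C\kappa_1\kappa_2B_{s,M}^2\eta_{s,M}^2\,\omega^2\mu^2Ns\log\Bigl(\kappa_1\kappa_2\tilde M\bigl(\tfrac{C'm}{N\omega\sqrt{s\kappa_2}}\bigr)\Bigr)
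\]
and \eqref{eq:error} replaced by
\[
\|g-g_0\|_\cH\le20\kappa_1\sqrt{\kappa_2}\,\sigma_{s,M}(Dg_0)+C''\kappa_2\sqrt{\kappa_1^3\omega s\frac Nm}\;\eps .
\]
\end{cor}

\begin{proof}
Take $C=10^4$, $C'=1/400$ and $C''=800$. Since $m/(N\omega)\le\sqrt{m/N}$ and $\tilde M$ is nonincreasing, the logarithm above is at least $\log n$. All of $\kappa_1$, $\kappa_2$, $B_{s,M}$, $\eta_{s,M}$, $\omega$ and $\log n$ are at least $1$. Hence the new assumption implies \eqref{eq:m}, and \eqref{eq:error} implies the new conclusion.
\end{proof}

The results of \cite{AS} on variable density sampling and on inverse problems use this theorem only through its statement, and we do not revisit them.

\begin{remark}\label{rem:gap}
The deviation estimates in \cite[\S5.2]{AS} use the bound
\begin{equation}\label{eq:false}
\|P_{\cW_\Delta}\tilde\psi_l\|_\cH^2\le2\mu^2\eta_\Delta^2|\Delta| .
\end{equation}
It is derived from $\|P_{\cW_0+\cW_1}f\|^2\le\|P_{\cW_0}f\|^2+\|P_{\cW_1}f\|^2$, which does not hold for general subspaces, and \eqref{eq:false} can fail when $\{\varphi_j\}_j$ is not tight. For example, let $\{\psi_l\}_l$ be the orthonormal Fourier basis of $\CC^N$, with $\psi_1=u=N^{-1/2}(1,\dots,1)$, and let $D=I+uu^*$, so that $D^{-1}=I-\frac12uu^*$. Then $\mu=2/\sqrt N$, and $\eta_\Delta\le4$ because $uu^*$ is a contraction on $\ell^1$. On the other hand, $\varphi_j-\tilde\varphi_j$ is a nonzero multiple of $u$, so $\tilde\psi_1=u\in\cW_\Delta$ for every nonempty $\Delta$. Thus \eqref{eq:false} fails for $l=1$ if $N>128|\Delta|$. Our proof does not use \eqref{eq:false}, and Corollary~\ref{cor:AS} shows that the theorem is correct as stated.
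\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $\Delta$ is a set of $s$ indices, and we write
\[
t(x)=s\|P_\Delta x\|_2^2,\qquad\text{so that}\qquad\|P_\Delta x\|_1\le\sqrt{t(x)} .
\]
The first two subsections are finite dimensional and do not involve frames.

\subsection{A strongly convex potential}

The first lemma is a version of the classical uniform convexity of $\ell^p$ (see \cite{BCL,Sh}). We include the computation.

\begin{lemma}\label{lem:potential}
Let $n\ge3$, $\Delta\subseteq\{1,\dots,n\}$, $p=1+1/\log n$ and
\[
\Phi(x)=t(x)+12\log n\sum_{j\notin\Delta}|x_j|^p,\qquad x\in\CC^n .
\]
If $\|P_\Delta^\perp x\|_1\le2$ and $\|P_\Delta^\perp y\|_1\le2$, then $0\le\Phi(x)\le t(x)+48\log n$ and
\begin{equation}\label{eq:midpoint}
\Phi(x)+\Phi(y)-2\Phi\Bigl(\frac{x+y}2\Bigr)\ge\frac14\|x-y\|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
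Since $1<p<2$, we have $\sum_{j\notin\Delta}|x_j|^p\le2^p\le4$, which is the first claim.

Let $v=y-x$, $u=x+\theta v$ and $\phi(\theta)=\Phi(u)$ for $\theta\in[0,1]$. Sums below are over the indices $j\notin\Delta$ with $v_j\ne0$. Except for finitely many $\theta$, the corresponding $u_j$ are all nonzero, and
\[
\frac{d^2}{d\theta^2}|u_j|^p=p|u_j|^{p-2}\Bigl(|v_j|^2-(2-p)\frac{(\Ree\bar u_jv_j)^2}{|u_j|^2}\Bigr)\ge\frac{|u_j|^{p-2}|v_j|^2}{\log n}.
\]
H\"older's inequality gives $\sum_j|u_j|^{2-p}\le n^{p-1}2^{2-p}\le2e\le6$. Hence, by the Cauchy--Schwarz inequality, $\|P_\Delta^\perp v\|_1^2\le6\sum_j|u_j|^{p-2}|v_j|^2$, and so
\[
\phi''(\theta)\ge2t(v)+12\sum_j|u_j|^{p-2}|v_j|^2\ge2\|P_\Delta v\|_1^2+2\|P_\Delta^\perp v\|_1^2\ge\|v\|_1^2 .
\]
As $\phi$ is $C^1$, the function $\phi(\theta)-\theta^2\|v\|_1^2/2$ is convex on $[0,1]$. Comparing its values at $0$, $1/2$ and $1$ yields \eqref{eq:midpoint}.
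\end{proof}

\subsection{Random rows detect a convex set}

The next result is the core of the proof.

\begin{proposition}\label{prop:convex}
Let $n\ge3$, $\Delta\subseteq\{1,\dots,n\}$ and $\mu,\tau>0$. Let $A\in\CC^{N\times n}$ have entries of modulus at most $\mu$, and let $K\subseteq\CC^n$ be a convex set such that
\begin{equation}\label{eq:K}
\|P_\Delta^\perp x\|_1\le2,\qquad1\le t(x)\le s,\qquad t(x)\le\tau\|Ax\|_2^2,\qquad x\in K .
\end{equation}
Let $\Omega$ be a uniformly random $m$-element subset of $\{1,\dots,N\}$, and put $\delta=\frac1{50}\sqrt{m/(\tau N)}$. If $\delta^2\ge\mu^2\log n$, then
\[
\PP\bigl(\|P_\Omega Ax\|_2\le\delta\text{ for some }x\in K\bigr)\le e^{-3\delta^2/\mu^2}.
\]
\end{proposition}

\begin{proof}
Replacing $(A,\tau,\delta)$ by $(A/\mu,\tau\mu^2,\delta/\mu)$, we may assume that $\mu=1$. Then $\|Ax\|_\infty\le\|x\|_1$ and $\delta^2\ge\log n\ge1$. Passing to the closure, we may also assume that $K$ is compact.

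Draw the elements $l_1,\dots,l_m$ of $\Omega$ successively, without replacement. For $0\le k\le m$, set $\Omega_k=\{l_1,\dots,l_k\}$ and
\[
K_k=\{x\in K:\|P_{\Omega_k}Ax\|_2\le\delta\},\qquad F_k(x)=\Phi(x)+\|P_{\Omega_k}Ax\|_2^2 .
\]
The sets $K_k$ are compact, convex and decreasing, and we must bound $\PP(K_m\ne\emptyset)$. The function $F_k-\Phi$ is convex, so $F_k$ also satisfies \eqref{eq:midpoint} on $K$.

If $K_k\ne\emptyset$, let $x_k$ be the unique minimizer of $F_k$ on $K_k$, which depends only on $l_1,\dots,l_k$. Write $V_k=F_k(x_k)$, $t_k=t(x_k)\in[1,s]$ and $b=49\delta^2$. By Lemma~\ref{lem:potential},
\begin{equation}\label{eq:V}
0\le V_k\le t_k+b .
\end{equation}
For $k<m$, we measure how well the next row detects $x_k$ by
\[
Y_k=\frac{|(Ax_k)_{l_{k+1}}|^2}{9t_k}.
\]
Since $\|x_k\|_1\le\sqrt{t_k}+2\le3\sqrt{t_k}$, we have $0\le Y_k\le1$. If $K_k=\emptyset$, we set $Y_k=+\infty$.

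\smallskip
\emph{Step 1: if $K_m\neq\emptyset$, then $\sum_kY_k$ is small.}
For $k<m$, the midpoint of $x_k$ and $x_{k+1}$ lies in $K_k$, where $F_k\ge V_k$. Thus \eqref{eq:midpoint} for $F_k$ gives
\[
F_k(x_{k+1})-V_k\ge\tfrac14\|x_k-x_{k+1}\|_1^2 .
\]
Let $a$ and $a'$ be the entries of $Ax_k$ and $Ax_{k+1}$ with index $l_{k+1}$. Then $V_{k+1}=F_k(x_{k+1})+|a'|^2$, and by the Cauchy--Schwarz inequality
\[
V_{k+1}-V_k\ge\tfrac14|a-a'|^2+|a'|^2\ge\tfrac15|a|^2\ge t_kY_k .
\]
Therefore the intervals $I_k=[V_k,V_k+t_kY_k)$ are disjoint. By \eqref{eq:V}, they lie in $[0,b+s]$, and $\max\{1,v-b\}\le2t_k$ for $v\in I_k$. It follows that
\begin{equation}\label{eq:budget}
\sum_{k=0}^{m-1}Y_k=\sum_{k=0}^{m-1}\int_{I_k}\frac{dv}{t_k}\le\int_0^{b+s}\frac{2\,dv}{\max\{1,v-b\}}=2(b+1+\log s)\le102\,\delta^2 .
\end{equation}

\smallskip
\emph{Step 2: $\sum_kY_k$ is unlikely to be small.}
Let $\EE_k$ denote expectation conditional on $l_1,\dots,l_k$, and suppose that $K_k\ne\emptyset$. The index $l_{k+1}$ is uniform among the $N-k$ remaining ones, and $\delta^2\le t_k/(10\tau)$ because $m\le N$ and $t_k\ge1$. Hence, by \eqref{eq:K},
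\[
\EE_kY_k=\frac{\|Ax_k\|_2^2-\|P_{\Omega_k}Ax_k\|_2^2}{9t_k(N-k)}\ge\frac{t_k/\tau-\delta^2}{9t_kN}\ge\frac1{10\tau N}=\frac{250\,\delta^2}{m}.
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, we obtain $\EE_ke^{-Y_k}\le e^{-125\delta^2/m}$. This bound is trivial if $K_k=\emptyset$, so iterating it gives $\EE e^{-\sum_kY_k}\le e^{-125\delta^2}$. By \eqref{eq:budget} and Markov's inequality,
\[
\PP(K_m\ne\emptyset)\le\PP\bigl(e^{-\sum_kY_k}\ge e^{-102\delta^2}\bigr)\le e^{-23\delta^2}\le e^{-3\delta^2}.\qedhere
\]
\end{proof}

\subsection{The role of the balancing property}

We return to the setting of Theorem~\ref{thm:main}. Let
\[
G=P_NUD^{-1}\colon\ell^2(J)\to\CC^N .
\]
Its entries $\langle\tilde\varphi_j,\psi_l\rangle$ have modulus at most $\mu$, and $GD=P_NU$. The balancing property is needed only for the following deterministic estimate.

\begin{lemma}\label{lem:balancing}
Let $\Delta\subseteq\{1,\dots,M\}$ with $|\Delta|=s$. For every $x\in R(D)\cap\ell^1(J)$,
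\[
7\sqrt{t(x)}\le8\sqrt{\kappa_1\kappa_2s}\,\|Gx\|_2+\|P_\Delta^\perp x\|_1 .
\]
\end{lemma}

\begin{proof}
Write $x=Dh$, $\cW=\cW_\Delta$ and $f=P_\cW h$. Since $\cW$ contains $\varphi_j$ and $\tilde\varphi_j$ for $j\in\Delta$, we have
\[
P_\Delta x=P_\Delta Df,\qquad h-f=P_\cW^\perp D^{-1}x=P_\cW^\perp D^{-1}P_\Delta^\perp x .
\]
Let $E=U^*P_NU^{-*}$, so that $I-E=U^*P_N^\perp U^{-*}$. Then
\begin{align*}
\|f\|_\cH^2&=\langle f,(I-E)f\rangle+\langle h,Ef\rangle-\langle h-f,Ef\rangle\\
&=\langle f,P_\cW(I-E)f\rangle+\langle Gx,U^{-*}f\rangle-\langle P_\Delta^\perp x,P_\Delta^\perp D^{-*}P_\cW^\perp Ef\rangle .
\end{align*}
We bound the three terms by \eqref{eq:bp1}, \eqref{eq:norms} and \eqref{eq:bp2}, respectively. The right-hand side of \eqref{eq:bp1} is at most $1/8$ because $s\ge3$, so
\[
\|f\|_\cH\le\frac18\|f\|_\cH+\sqrt{\kappa_1}\,\|Gx\|_2+\frac{\|P_\Delta^\perp x\|_1}{14\sqrt{s\kappa_2}} .
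\]
To conclude, multiply by $8\sqrt{s\kappa_2}$ and use $\sqrt{t(x)}=\sqrt s\,\|P_\Delta Df\|_2\le\sqrt{s\kappa_2}\,\|f\|_\cH$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $x_0=Dg_0$ and $\sigma=\sigma_{s,M}(x_0)$. We may assume that $\sigma<\infty$, that is, $x_0\in\ell^1(J)$. Choose $\Delta\subseteq\{1,\dots,M\}$ with $|\Delta|=s$ and $\|P_\Delta^\perp x_0\|_1=\sigma$. Let $z_0=\sgn(P_\Delta x_0)$, where $\sgn$ is the coordinatewise complex sign and $\sgn0=0$. For each $z$ in
\[
Z=\{z_0\}\cup\{\sqrt s\,e_j:j\in\Delta\},
\]
consider the (possibly empty) convex set
\[
\cC_z=\{y\in R(D):\langle y,z\rangle=1,\ \|P_\Delta y\|_2\le1,\ \|P_\Delta^\perp y\|_1\le2\}.
\]
These sets do not depend on $\Omega$. Put
\[
\tau=4\kappa_1\kappa_2s,\qquad\delta=\frac1{50}\sqrt{\frac m{\tau N}}=\frac1{100}\sqrt{\frac{m}{\kappa_1\kappa_2sN}} .
\]
With this notation, \eqref{eq:m} says that $\delta^2\ge\mu^2\max\{\omega,\log n\}$ and $n=\tilde M(\sqrt{\kappa_1}\,\delta/4)$.

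\smallskip
\emph{Step 1: the samples detect every $\cC_z$.}
Let $y\in\cC_z$. The vector $z$ is supported in $\Delta$ and $\|z\|_2\le\sqrt s$, so $1\le t(y)\le s$. By \eqref{eq:Mtilde} we have $\|Ge_j\|_2\le\delta/4$ for $j>n$. Since $\Delta\subseteq\{1,\dots,n\}$, this gives
\begin{equation}\label{eq:tail}
\|Gy-GP_ny\|_2\le\frac\delta4\|P_\Delta^\perp y\|_1\le\frac\delta2 .
\end{equation}
Using Lemma~\ref{lem:balancing}, \eqref{eq:tail} and $2\sqrt\tau\,\delta\le1\le t(y)$, we find
\[
7\sqrt{t(y)}\le4\sqrt\tau\,\|GP_ny\|_2+2\sqrt\tau\,\delta+2\le4\sqrt\tau\,\|GP_ny\|_2+3\sqrt{t(y)},
\]
that is, $t(y)\le\tau\|GP_ny\|_2^2$. Hence $K=P_n\cC_z\subseteq\CC^n$ satisfies \eqref{eq:K}, where $A$ consists of the first $n$ columns of $G$. Applying Proposition~\ref{prop:convex} for each $z\in Z$, and then \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:detect}
\|P_\Omega Gy\|_2\ge\delta/2\qquad\text{for all }z\in Z\text{ and }y\in\cC_z,
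\end{equation}
outside an event of probability at most
\[
(s+1)e^{-3\delta^2/\mu^2}\le(s+1)n^{-2}e^{-\omega}<e^{-\omega}.
\]

\smallskip
\emph{Step 2: \eqref{eq:detect} implies \eqref{eq:error}.}
Let $g$ be a minimizer of \eqref{eq:l1} and $x=D(g-g_0)$. Both $g$ and $g_0$ are feasible, so $\|P_\Omega Gx\|_2=\|P_\Omega U(g-g_0)\|_2\le2\eps$. Moreover, by minimality,
\begin{align*}
\|x_0\|_1\ge\|x_0+x\|_1&\ge\Ree\langle x_0+x,z_0\rangle+\|P_\Delta^\perp x\|_1-\sigma\\
&=\|x_0\|_1-2\sigma+\Ree\langle x,z_0\rangle+\|P_\Delta^\perp x\|_1 .
\end{align*}
Choose $z\in Z$ for which $r=|\langle x,z\rangle|$ is largest. Then
\[
\|P_\Delta^\perp x\|_1\le2\sigma+r,\qquad\|P_\Delta x\|_2\le\sqrt s\,\max_{j\in\Delta}|\langle x,e_j\rangle|\le r .
\]
If $r>2\sigma$, these two bounds show that $x/\langle x,z\rangle\in\cC_z$, and \eqref{eq:detect} yields $r\delta/2\le2\eps$. In either case $r\le2\sigma+4\eps/\delta$. Finally, by \eqref{eq:norms},
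\[
\|g-g_0\|_\cH\le\sqrt{\kappa_2}\,\|x\|_2\le\sqrt{\kappa_2}\,(2\sigma+2r)\le\sqrt{\kappa_2}\Bigl(6\sigma+\frac{8\eps}\delta\Bigr),
\]
which is \eqref{eq:error}. \qed

\begin{thebibliography}{99}

\bibitem{AH}
B.~Adcock and A.~C. Hansen,
Generalized sampling and infinite-dimensional compressed sensing,
\emph{Found. Comput. Math.} 16 (2016), 1263--1323.

\bibitem{AHPR}
B.~Adcock, A.~C. Hansen, C.~Poon and B.~Roman,
Breaking the coherence barrier: a new theory for compressed sensing,
\emph{Forum Math. Sigma} 5 (2017), e4.

\bibitem{AFG}
G.~S. Alberti, A.~Felisi and I.~G\"uleken,
On the sample complexity of Fourier compressed sensing: wavelets versus shearlets,
arXiv:2607.20020, 2026.

\bibitem{AFST}
G.~S. Alberti, A.~Felisi, M.~Santacesaria and S.~I. Trapasso,
Compressed sensing for inverse problems and the sample complexity of the sparse Radon transform,
arXiv:2302.03577, 2023.

\bibitem{AS}
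G.~S. Alberti and M.~Santacesaria,
Infinite dimensional compressed sensing from anisotropic measurements and applications to inverse problems in PDE,
\emph{Appl. Comput. Harmon. Anal.} 50 (2021), 105--146.
Our references are to arXiv:1710.11093, in the version dated May 25, 2019.

\bibitem{BCL}
K.~Ball, E.~A. Carlen and E.~H. Lieb,
Sharp uniform convexity and smoothness inequalities for trace norms,
\emph{Invent. Math.} 115 (1994), 463--482.

\bibitem{BLLMR}
J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek and S.~Rao,
An improved lower bound for sparse reconstruction from subsampled Walsh matrices,
\emph{Discrete Anal.} (2023).

\bibitem{BDJR}
S.~Brugiapaglia, S.~Dirksen, H.~C. Jung and H.~Rauhut,
Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs,
\emph{Appl. Comput. Harmon. Anal.} 53 (2021), 231--269.

\bibitem{BIK}
W.~Burstein, A.~Iosevich and B.~Krause,
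Fourier ratio and restricted isometry via entropic descent,
arXiv:2609.22568, 2026.

\bibitem{CP}
E.~J. Cand\`es and Y.~Plan,
A probabilistic and RIPless theory of compressed sensing,
\emph{IEEE Trans. Inform. Theory} 57 (2011), 7235--7254.

\bibitem{CR}
E.~J. Cand\`es and J.~Romberg,
Sparsity and incoherence in compressive sampling,
\emph{Inverse Problems} 23 (2007), 969--985.

\bibitem{CRT}
E.~J. Cand\`es, J.~Romberg and T.~Tao,
Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information,
\emph{IEEE Trans. Inform. Theory} 52 (2006), 489--509.

\bibitem{CCG}
N.~Cesa-Bianchi, A.~Conconi and C.~Gentile,
On the generalization ability of on-line learning algorithms,
\emph{IEEE Trans. Inform. Theory} 50 (2004), 2050--2057.

\bibitem{Do}
D.~L. Donoho,
Compressed sensing,
\emph{IEEE Trans. Inform. Theory} 52 (2006), 1289--1306.

\bibitem{FR}
S.~Foucart and H.~Rauhut,
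\emph{A Mathematical Introduction to Compressive Sensing},
Birkh\"auser, New York, 2013.

\bibitem{Ge}
C.~Gentile,
The robustness of the $p$-norm algorithms,
\emph{Mach. Learn.} 53 (2003), 265--299.

\bibitem{Gr}
D.~Gross,
Recovering low-rank matrices from few coefficients in any basis,
\emph{IEEE Trans. Inform. Theory} 57 (2011), 1548--1566.

\bibitem{KR}
M.~Kabanava and H.~Rauhut,
Analysis $\ell_1$-recovery with frames and Gaussian measurements,
\emph{Acta Appl. Math.} 140 (2015), 173--195.

\bibitem{KNW}
F.~Krahmer, D.~Needell and R.~Ward,
Compressive sensing with redundant dictionaries and structured measurements,
\emph{SIAM J. Math. Anal.} 47 (2015), 4606--4629.

\bibitem{KG}
R.~Kueng and D.~Gross,
RIPless compressed sensing from anisotropic measurements,
\emph{Linear Algebra Appl.} 441 (2014), 110--123.

\bibitem{Po}
C.~Poon,
Structure dependent sampling in compressed sensing: theoretical guarantees for tight frames,
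\emph{Appl. Comput. Harmon. Anal.} 42 (2017), 402--451.

\bibitem{RV}
M.~Rudelson and R.~Vershynin,
On sparse reconstruction from Fourier and Gaussian measurements,
\emph{Comm. Pure Appl. Math.} 61 (2008), 1025--1045.

\bibitem{Sh}
S.~Shalev-Shwartz,
\emph{Online Learning: Theory, Algorithms, and Applications},
Ph.D. thesis, The Hebrew University of Jerusalem, 2007.

\bibitem{WLR}
M.~K. Warmuth, J.~Liao and G.~R\"atsch,
Totally corrective boosting algorithms that maximize the margin,
in \emph{Proceedings of the 23rd International Conference on Machine Learning}, 2006, 1001--1008.

\end{thebibliography}

\end{document}
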